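# The Landauer–Büttiker and Thouless conductances of arbitrary one-dimensional samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruneau, Jakšić, Last and Pillet computed the weak limit of the transmittance of a long periodic sample. We extend their formula to every Jacobi matrix with bounded hopping, and find the full limiting distribution of the transmittance. We also find the exact asymptotics of the Thouless conductance, which answers their question on periodic approximants. Finally, we show that these results have no pointwise version. There is a potential, $O(n^{-\alpha})$ for every $\alpha<1/2$, with no absolutely continuous spectrum, whose transfer matrices are dense in $SL_2(\mathbb R)$ for almost every energy in $(-2,2)$. This disproves Schrödinger Conjecture II.

## 1. Introduction

### 1.1 Setting

Let $J$ be a Jacobi matrix on $\ell^2(\{1,2,\dots\})$ with real diagonal entries $b_n$ and off-diagonal entries $a_n>0$. We assume only that $\sup a_n<\infty$. Let $J_L$ and $J_{>L}$ be its restrictions to $[1,L]$ and $(L,\infty)$. For $z$ in the upper half-plane $\mathbb H$ put
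$$m(z)=\langle\delta_1,(J-z)^{-1}\delta_1\rangle,\qquad \sigma_L(z)=a_L^2\langle\delta_{L+1},(J_{>L}-z)^{-1}\delta_{L+1}\rangle .$$
At real $E$ these symbols denote boundary values. Sets of energies are understood modulo null sets. The essential support of the absolutely continuous (a.c.) spectrum is $\Sigma_{ac}=\{E:\operatorname{Im}m(E)>0\}$.

As in [1], we attach reservoirs $(h_{l/r},\chi_{l/r})$ to the sites $1$ and $L$, with couplings $\kappa_{l/r}\neq0$. Put
$$f_{l/r}(z)=\kappa_{l/r}^2\langle\chi_{l/r},(h_{l/r}-z)^{-1}\chi_{l/r}\rangle,\qquad \Sigma_{l/r}=\{E:\operatorname{Im}f_{l/r}(E)>0\}.$$
Let $\Pi_n$ be the projection onto $\delta_n$. The transmittance vanishes off $\Sigma_l\cap\Sigma_r$, and on that set it is
$$\mathcal T_L(E)=4\operatorname{Im}f_l\,\operatorname{Im}f_r\,\big|\langle\delta_1,(J_L-E-f_l\Pi_1-f_r\Pi_L)^{-1}\delta_L\rangle\big|^2 .$$

We write $\varphi_L\rightharpoonup\varphi$ if $\int(\varphi_L-\varphi)f\,dE\to0$ for every $f\in L^1(\mathbb R)$. The Landauer–Büttiker charge, energy and entropy currents all have the form $\int\mathcal T_Lf\,dE$ with $f\in L^1$.

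Fix $a_0>0$, and let $J_L^{\rm per}$ be the periodic matrix on $\ell^2(\mathbb Z)$ made of copies of $J_L$ joined by bonds $a_0$. The Thouless conductance in a window $I$ is $|\mathrm{sp}(J_L^{\rm per})\cap I|/(2\pi|I|)$.

### 1.2 Previously known results

**The limit formula.** The main theorem of Bruneau, Jakšić, Last and Pillet [1] gives the weak limit of $\mathcal T_L$ for periodic $J$, along multiples of the period. For general $J$, they later proved that the conductances in an open interval $I\subset\Sigma_l\cap\Sigma_r$ tend to zero if and only if $I\cap\mathrm{sp}_{ac}(J)=\emptyset$ [2, 3, 4]. This does not determine the asymptotics when a.c. spectrum is present.

**Periodic approximants.** For half-line Schrödinger operators, [2] proves
$$\limsup_L|\mathrm{sp}(J_L^{\rm per})\cap I|\le C\,|\mathrm{sp}_{ac}(J)\cap I|^{1/5},\qquad C\approx18.7 .$$
It poses as an open problem (Remark 7) whether the right side can be replaced by $|\mathrm{sp}_{ac}(J)\cap I|$. The whole-line analogue is due to Last [5] in the ergodic case and to Gesztesy and Simon [6] in general.

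**Pointwise behaviour.** Let $T_n(E)$ be the transfer matrices of $J$. Avila [7] showed that they can be unbounded on a subset of $\Sigma_{ac}$ of positive measure. *Schrödinger Conjecture II* asserts that
$$\Sigma_{ac}=\{E:\liminf_n\|T_n(E)\|<\infty\}.$$
Equivalently, for reservoirs open at the energies concerned, $\Sigma_{ac}=\{E:\limsup_L\mathcal T_L(E)>0\}$. The inclusion $\subset$ is due to Last and Simon [8], and equality holds almost surely for ergodic Schrödinger operators. The revised survey [4, §§4, 6] lists the general case as open.

### 1.3 New results

For $u,v\in\mathbb H$ put
$$u^*=1/\bar u,\qquad \zeta_u(v)=\frac{v-u}{v-\bar u},\qquad \tau(u,v)=1-|\zeta_u(v)|^2=\frac{4\operatorname{Im}u\operatorname{Im}v}{|v-\bar u|^2}.$$
The number $\tau(u,v)$ depends only on the hyperbolic distance $d(u,v)$, and $u\mapsto u^*$ is an isometry.

Let $\Sigma=\Sigma_{ac}\cap\Sigma_l\cap\Sigma_r$. For a function $\sigma$ with $\operatorname{Im}\sigma>0$ on $\Sigma_{ac}$, define
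$$\mathcal T[\sigma]=1_\Sigma\left[1+\frac14\left(\frac{|m^*-f_l|^2}{\operatorname{Im}m^*\operatorname{Im}f_l}+\frac{|\sigma-f_r|^2}{\operatorname{Im}\sigma\operatorname{Im}f_r}\right)\right]^{-1}.$$
Say that a sequence $L_j\to\infty$ *has tail $\sigma$* if $\sigma_{L_j}\to\sigma$ pointwise in $\mathbb H$. Since $|\sigma_L(z)|\le a_L^2/\operatorname{Im}z$, Montel's theorem shows that every sequence has a subsequence with a tail.

**Theorem 1.** *For every $J$ and all reservoirs,*
$$\mathcal T_L-\mathcal T[\sigma_L]\rightharpoonup0\qquad(L\to\infty).\tag{1}$$
*If $L_j$ has tail $\sigma$, then $\operatorname{Im}\sigma>0$ a.e. on $\Sigma_{ac}$ and $\mathcal T_{L_j}\rightharpoonup\mathcal T[\sigma]$. More generally, for every $\psi\in C[0,1]$ with $\psi(0)=0$,*
$$\psi(\mathcal T_{L_j})\rightharpoonup1_\Sigma\int_0^{2\pi}\psi\!\left(\frac{(1-\rho_l^2)(1-\rho_r^2)}{|1-\rho_l\rho_re^{i\theta}|^2}\right)\frac{d\theta}{2\pi},\tag{2}$$
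*where $\rho_l=|\zeta_{m^*}(f_l)|$ and $\rho_r=|\zeta_\sigma(f_r)|$.*

**Theorem 2.** *Let $I$ be a bounded measurable set.*

*(a) For each $K$, $\int_{I\setminus\Sigma_{ac}}\mathcal T_L\,dE\to0$ uniformly over all reservoirs with $|\kappa_l|\le K$.*

*(b) We have*
$$1_{\mathrm{sp}(J_L^{\rm per})}-1_{\Sigma_{ac}}\,\frac2\pi\arcsin\sqrt{\tau(a_0^2m,\sigma_L)}\rightharpoonup0 .$$
*In particular, $\limsup_L|\mathrm{sp}(J_L^{\rm per})\cap I|\le|\Sigma_{ac}\cap I|\le|\mathrm{sp}_{ac}(J)\cap I|$.*

*(c) Suppose $|\Sigma_{ac}\cap I|>0$ and $L_j\to\infty$. Then $|\mathrm{sp}(J_{L_j}^{\rm per})\cap I|\to|\Sigma_{ac}\cap I|$ if and only if $L_j$ has tail $a_0^2m$.*

Part (b) solves the problem posed in [2].

**Comparison with [1].** Let $J$ be the right half of a bounded two-sided Jacobi matrix with $\inf a_n>0$. Suppose that $a_{n+L_j}\to a_n$ and $b_{n+L_j}\to b_n$ for all $n\in\mathbb Z$. Such return times $L_j\to\infty$ exist for every almost periodic matrix, and almost surely for ergodic ones. They have tail $a_0^2m$.

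Remling's theorem [9] says that every right limit of $J$ is reflectionless on $\Sigma_{ac}$. Here this means that $m^*=a_0^2m_l$ a.e. on $\Sigma_{ac}$, where $m_l$ is the Weyl function of the left half-line. So $\mathcal T[a_0^2m]$ is exactly the function $\mathcal T_\infty$ of [1], with $\Sigma_{ac}$ in place of the band spectrum. Taking the two half-lines as reservoirs, we also get
$$\max_{\text{reservoirs}}\ \lim_j\int_I\mathcal T_{L_j}\,dE=|\Sigma_{ac}\cap I|=\lim_j|\mathrm{sp}(J^{\rm per}_{L_j})\cap I| .$$
The limit formula and the Thouless variational principle of [1] are the periodic case of these statements.

For the last theorem take $a_n=1$ and $b_n=V(n)$, so that
$$T_n(E)=\begin{pmatrix}E-V(n)&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-V(1)&-1\\1&0\end{pmatrix}.$$

**Theorem 3.** *There are two potentials, one with $|\Sigma_{ac}|=0$ and one with $\Sigma_{ac}=[-2,2]$, each having the following properties.*

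1. *$V(n)=O(n^{-\alpha})$ for every $\alpha<1/2$.*
2. *For a.e. $E\in(-2,2)$, every element of $SL_2(\mathbb R)$ is a limit point of $(T_n(E))_n$.*
3. *For all reservoirs and a.e. $E\in(-2,2)\cap\Sigma_l\cap\Sigma_r$, every point of $[0,1]$ is a limit point of $(\mathcal T_L(E))_L$.*

The first potential disproves Schrödinger Conjecture II. The threshold $1/2$ is sharp for this purpose. If $V\in\ell^2$, then $\Sigma_{ac}=[-2,2]$ by Deift and Killip [10], while $\|T_n(E)\|\to\infty$ for $|E|>2$, so the conjecture holds. We do not decide the endpoint $V(n)=O(n^{-1/2})$. We also do not address pointwise questions for square-summable coefficients, for which see [11].

**Sources of ideas.** Sections 2 and 3 build on the value distribution method of Breimesser and Pearson [12] and Remling [9]. The passage from weak to strong convergence in Proposition 5 is in the spirit of Khrushchev's proof of Rakhmanov's theorem [13]. Section 4 combines Wigner–von Neumann resonances with slow deformation, which Avila [7] used following Fayad and Krikorian.

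## 2. Möbius maps and weak convergence

A *Herglotz function* is an analytic map $\mathbb H\to\mathbb H$. Define
$$\Phi_L^z(w)=\langle\delta_1,(J_L-z-w\Pi_L)^{-1}\delta_1\rangle=\cfrac1{b_1-z-\cfrac{a_1^2}{\ddots-\cfrac{a_{L-1}^2}{b_L-z-w}}}.$$
This is a Möbius map in $w$, and
$$\Phi_L^z(\sigma_L(z))=m(z).\tag{3}$$
For real $E$ it lies in $\mathsf G=PSL_2(\mathbb R)$. In particular $\operatorname{Im}\sigma_L>0$ a.e. on $\Sigma_{ac}$.

For $z\in\mathbb H$, the map $\Phi_L^z$ sends $\mathbb H\cup\mathbb R$ into $\mathbb H$, and the closure of the image is the Weyl disc. Since $\sup a_n<\infty$, $J$ is in the limit point case, and these discs shrink to $m(z)$ [14, Chapter 2]. Thus
$$\sup_{w\in\mathbb H\cup\mathbb R}|\Phi_L^z(w)-m(z)|\to0\qquad(z\in\mathbb H).\tag{4}$$

For real $E$ and $w\in\mathbb H$, let $g=(J_L-E-w\Pi_L)^{-1}$. Then $g-g^\dagger=(w-\bar w)g\Pi_Lg^\dagger$, so
$$\operatorname{Im}\Phi^E_L(w)=|g_{1L}|^2\operatorname{Im}w.\tag{5}$$
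Adding $-f_l\Pi_1$ to $g^{-1}$ divides $g_{1L}$ by $1-f_lg_{11}$. Hence, on $\Sigma_l\cap\Sigma_r$,
$$\mathcal T_L=\frac{4\operatorname{Im}f_l\,\operatorname{Im}\Phi_L^E(f_r)}{|1-f_l\Phi_L^E(f_r)|^2}=\tau\big(\Phi_L^E(f_r),f_l^*\big).\tag{6}$$

We use two elementary facts.

**(W)** If uniformly bounded analytic functions $s_j$ converge pointwise in $\mathbb H$ to $s$, then $s_j\rightharpoonup s$ on $\mathbb R$. Indeed, every weak-* limit point has Poisson integral $s$.

**(R)** If $s_j\rightharpoonup s$ on a bounded set $A$, then $\int_A|s_j-s|^2=\int_A|s_j|^2-\int_A|s|^2+o(1)$.

**Lemma 4.** *If Herglotz functions $F_j$ converge to $m$ pointwise in $\mathbb H$, then $\zeta_{m(E)}(F_j(E))^n\rightharpoonup0$ on $\Sigma_{ac}$ for every $n\ge1$.*

*Proof.* The functions are bounded by $1$. So it suffices to work on a set where $m(E)$ stays in a compact subset of $\mathbb H$. There the Taylor series $\sum_kc_k(E)s^k$ of $(\zeta_{m(E)}\circ\zeta_i^{-1}(s))^n$ converges uniformly in $E$ and $|s|\le1$. By (W), $\zeta_i(F_j)^k\rightharpoonup\zeta_i(m)^k$ for each $k$. The weak limit is therefore $\zeta_m(m)^n=0$. ∎

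## 3. Proofs of Theorems 1 and 2

### 3.1 Proof of Theorem 2(a)

Let the reservoirs depend arbitrarily on $L$, subject to $|\kappa_l|\le K$. By (4), the Herglotz functions $F_L(z)=\Phi_L^z(f_r(z))$ converge to $m$.

On $A=I\setminus\Sigma_{ac}$ we have $|\zeta_i(m)|=1\ge|\zeta_i(F_L)|$. By (W) and (R), $\zeta_i(F_L)\to\zeta_i(m)$ in $L^2(A)$. As $m$ is finite and real a.e. on $A$, it follows that $\operatorname{Im}F_L\to0$ in measure on $A$.

The function $H_L=(1/f_l-F_L)^{-1}$ is Herglotz, and $yH_L(iy)\to i\kappa_l^2$ as $y\to\infty$. So it is the Borel transform of a measure of mass $\kappa_l^2$, and $\int\operatorname{Im}H_L(E)\,dE\le\pi K^2$. Moreover,
$$\operatorname{Im}H_L\ge\frac{\operatorname{Im}f_l}{|1-f_lF_L|^2}.$$
By (6), $\mathcal T_L\le\min(1,\,4\operatorname{Im}F_L\operatorname{Im}H_L)$. Hence, for every $\varepsilon>0$,
$$\int_A\mathcal T_L\,dE\le|\{E\in A:\operatorname{Im}F_L>\varepsilon\}|+4\pi K^2\varepsilon .$$
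Let $L\to\infty$ and then $\varepsilon\to0$. ∎

### 3.2 Strong convergence of the tails

**Proposition 5.** *If $L_j$ has tail $\sigma$, then $\sigma_{L_j}(E)\to\sigma(E)$ in measure on bounded subsets of $\Sigma_{ac}$. Moreover, $\operatorname{Im}\sigma>0$ a.e. on $\Sigma_{ac}$.*

*Proof.* Put $s_j=\zeta_i(\sigma_{L_j})$ and $s=\zeta_i(\sigma)$. Let $A\subset\Sigma_{ac}$ be a bounded set on which $d(m(E),u)\le\varepsilon$ for some constant $u\in\mathbb H$.

For $z\in\mathbb H$, the inverse of $\Phi_L^z$ maps the open lower half-plane into itself. Therefore
$$G_j(z)=-(\Phi^z_{L_j})^{-1}(\bar u)$$
is a Herglotz function. For real $E$ we have $-\overline{G_j(E)}=(\Phi^E_{L_j})^{-1}(u)$. Since $\Phi^E_{L_j}$ is an isometry, (3) gives
$$d(\sigma_{L_j},-\overline{G_j})=d(m,u)\le\varepsilon\quad\text{on }A.$$

Put $t_j=\zeta_i(G_j)$. We have $\zeta_i(-\bar w)=\overline{\zeta_i(w)}$, and Euclidean distance in the disc is at most hyperbolic distance. Hence $|s_j-\bar t_j|\le\varepsilon$ on $A$.

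Every subsequence has a further subsequence along which $t_j$ converges pointwise in $\mathbb H$, say to $t$. Along it, (W) gives $s_j\rightharpoonup s$, $t_j\rightharpoonup t$, and also $s_jt_j\rightharpoonup st$. In particular $|s-\bar t|\le\varepsilon$ on $A$, and
$$\limsup_j\int_A|s_j|^2\le\operatorname{Re}\int_Ast+\varepsilon|A|\le\int_A|s|^2+2\varepsilon|A|.$$
By (R), $\limsup_j\int_A|s_j-s|^2\le2\varepsilon|A|$ along the whole sequence.

Any bounded $B\subset\Sigma_{ac}$ is a countable disjoint union of such sets $A$. Sum over them, using $|s_j-s|\le2$, and let $\varepsilon\to0$. This gives $s_j\to s$ in $L^2(B)$. Since $\sigma$ is finite a.e., the first claim follows.

For the second claim, take $w=\sigma_L(E)$ in (5). By the Schur complement formula,
$$\operatorname{Im}m=|\langle\delta_1,(J-E-i0)^{-1}\delta_L\rangle|^2\operatorname{Im}\sigma_L\quad\text{on }\Sigma_{ac}.$$
This matrix element is the Borel transform of a measure of total variation at most $1$. The weak-type $(1,1)$ inequality for Borel transforms gives
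$$|\{E\in\Sigma_{ac}:\operatorname{Im}\sigma_L<t^{-2}\operatorname{Im}m\}|\le C/t,$$
with an absolute constant $C$. By the first claim and Fatou's lemma, the same bound holds for $\sigma$. Let $t\to\infty$. ∎

### 3.3 Equidistribution

For $u,v\in\mathbb H$ and $|\xi|=1$, define $\Gamma=\Gamma(u,v,\xi)\in\mathsf G$ by
$$\zeta_u(\Gamma w)=\xi\,\zeta_v(w)/\zeta_v(0).$$
These are exactly the elements of $\mathsf G$ that send $v$ to $u$. Let $d\xi$ be normalized arc length on the unit circle.

**Proposition 6.** *Let $L_j$ have tail $\sigma$. Let $H(E,g)$ be bounded, measurable in $E$, and continuous in $g\in\mathsf G$. Then, on $\Sigma_{ac}$,*
$$H(E,\Phi^E_{L_j})\rightharpoonup\int H\big(E,\Gamma(m(E),\sigma(E),\xi)\big)\,d\xi .$$

*Proof.* By (3), $\Phi^E_{L_j}=\Gamma(m,\sigma_{L_j},\xi_j)$, where $\xi_j=\zeta_m(\Phi^E_{L_j}(0))$ has modulus one. By (4) and Lemma 4, $\xi_j^n\rightharpoonup0$ for $n\ge1$. By conjugation, this holds for all $n\ne0$.

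It suffices to prove the claim along a further subsequence of any given subsequence. So by Proposition 5 we may assume that $\sigma_{L_j}(E)\to\sigma(E)\in\mathbb H$ a.e. on $\Sigma_{ac}$. Put $h(E,\xi)=H(E,\Gamma(m,\sigma,\xi))$. By compactness of the circle,
$$H(E,\Phi^E_{L_j})-h(E,\xi_j)\to0$$
a.e. and boundedly.

The Fejér means of $h(E,\cdot)$ are uniformly bounded, and for each $E$ they converge uniformly in $\xi$. By dominated convergence we may therefore replace $h$ by a finite sum $\sum c_n(E)\xi^n$ with bounded coefficients. Then $\sum c_n\xi_j^n\rightharpoonup c_0$, as required. ∎

### 3.4 Proof of Theorem 1

Let $L_j$ have tail $\sigma$. Off $\Sigma$, the function $\mathcal T_{L_j}$ tends to zero locally in measure, by Theorem 2(a). This gives (2) there.

On $\Sigma$, use (6) and Proposition 6 with $H(E,g)=\psi(\tau(gf_r,f_l^*))$. For $g=\Gamma(m,\sigma,\xi)$, the point $x=\zeta_m(gf_r)$ is uniformly distributed on the circle $|x|=\rho_r$. The point $y=\zeta_m(f_l^*)$ has modulus $\rho_l$, and
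$$\tau(gf_r,f_l^*)=\frac{(1-|x|^2)(1-|y|^2)}{|1-x\bar y|^2}.$$
This proves (2).

For $\psi(t)=t$, the integral in (2) equals
$$\frac{(1-\rho_l^2)(1-\rho_r^2)}{1-\rho_l^2\rho_r^2}=\left[1+\frac{\rho_l^2}{1-\rho_l^2}+\frac{\rho_r^2}{1-\rho_r^2}\right]^{-1}=\mathcal T[\sigma].$$
By Proposition 5, also $\mathcal T[\sigma_{L_j}]\rightharpoonup\mathcal T[\sigma]$. Since every sequence has a subsequence with a tail, (1) follows. ∎

### 3.5 Proof of Theorem 2(b) and (c)

Take as reservoirs the parts of $J_L^{\rm per}$ to the left and right of $[1,L]$. Then $\kappa_l=a_0$ and $\mathcal T_L=1_{\mathrm{sp}(J_L^{\rm per})}$ a.e., because periodic matrices are reflectionless on their spectrum [1, §1.2.2]. So part (a) proves (b) off $\Sigma_{ac}$.

Let $\Delta(w)=a_0^2w$. The map $\Phi_L^E\circ\Delta$ is conjugate to the inverse of the one-period transfer matrix of $J_L^{\rm per}$. Hence $E\in\mathrm{sp}(J_L^{\rm per})$ if and only if $|\operatorname{tr}(\Phi_L^E\circ\Delta)|\le2$.

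Let $L_j$ have tail $\sigma$, and let $E\in\Sigma_{ac}$. In the coordinate $\zeta_m$, the map $\Gamma(m,\sigma,\xi)\circ\Delta$ is
$$\zeta\mapsto e^{i\theta}\frac{\zeta-y}{1-\bar y\zeta},\qquad y=\zeta_m(\sigma/a_0^2),$$
where $\theta$ is uniformly distributed when $\xi$ is. Its absolute trace is $2|\cos(\theta/2)|/\sqrt{\tau(a_0^2m,\sigma)}$. This equals $2$ with probability zero, and is at most $2$ with probability
$$\frac2\pi\arcsin\sqrt{\tau(a_0^2m,\sigma)}.$$

Approximate $1_{[0,2]}$ from above and below by continuous functions, and apply Proposition 6 to these functions of the absolute trace. It follows that $1_{\mathrm{sp}(J^{\rm per}_{L_j})}$ converges weakly on $\Sigma_{ac}$ to the displayed probability. Proposition 5 and the subsequence argument of §3.4 now give (b).

For a sequence with tail $\sigma$, the convergence in (c) holds exactly when $\sigma=a_0^2m$ a.e. on $\Sigma_{ac}\cap I$. By the boundary uniqueness theorem, this means $\sigma\equiv a_0^2m$. Passing to subsequences gives (c). ∎

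## 4. Proof of Theorem 3

We first build a cell whose total transfer matrix is nearly a rotation, but whose partial products are large near one tunable energy. We then concatenate cells while slowly moving that energy across the band.

### 4.1 Coordinates

Let $E=2\cos k$ with $0<k<\pi$. Put
$$U=\begin{pmatrix}1&-e^{-ik}\\1&-e^{ik}\end{pmatrix},\quad R(\theta)=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\quad S(\phi)=\begin{pmatrix}0&-ie^{-i\phi}\\ie^{i\phi}&0\end{pmatrix},$$
and $S=S(0)$. Conjugation by $U$ maps $SL_2(\mathbb R)$ onto $SU(1,1)$.

Every $g\in SU(1,1)$ has the form $R(\theta_1)e^{tS}R(\theta_2)$ with $e^t=\|g\|$. As an isometry of the unit disc, $g$ moves $0$ by hyperbolic distance $2t$.

For a finite potential $W$, let $P_n=UT_nU^{-1}$. A direct computation gives
$$P_n=R(nk)Q_n,\qquad Q_n=\prod_{j\le n}\Big(I+\frac{W_j}{\sin k}\mathcal N_j\Big),\qquad \mathcal N_j=\frac i2\begin{pmatrix}1&-e^{-2ijk}\\e^{2ijk}&-1\end{pmatrix}.\tag{7}$$
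In all products, later factors stand on the left.

Fix a small $\gamma>0$. Put $\Omega=[\gamma,\pi/2-\gamma]$ and $k^\sharp=\min(k,\pi-k)$. **Constants denoted $C$ depend only on $\gamma$.**

### 4.2 The cell

**Lemma 7.** *Let $X_j,Y_j$, $1\le j\le\ell$, be matrices of norm at most $c/\ell$. Suppose that $\|\sum_{j\le n}(X_j-Y_j)\|\le\eta$ for all $n\le\ell$. Then, for all $n\le\ell$,*
$$\Big\|\prod_{j\le n}(I+X_j)-\prod_{j\le n}(I+Y_j)\Big\|\le(1+2c)e^{2c}\eta .$$

*Proof.* The difference is $\sum_jA_j(X_j-Y_j)B_j$, where $A_j=\prod_{j<i\le n}(I+X_i)$ and $B_j=\prod_{i<j}(I+Y_i)$. Both sequences are bounded by $e^c$ and have total variation at most $ce^c$. Sum by parts. ∎

Take $\varepsilon\in(0,1)$ and integers $q\ge1$, $D\ge2$, $N\ge1$. Put $\ell_i=ND^{2i}$ and $p=2(\ell_1+\dots+\ell_q)$. Split $\{1,\dots,p\}$ into consecutive intervals
$$I_q^+,\dots,I_1^+,I_1^-,\dots,I_q^-,\qquad|I_i^\pm|=\ell_i .$$
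Let $w_j=\pm\varepsilon/\ell_i$ on $I_i^\pm$. For $\omega\in\Omega$, the *cell* is the potential
$$W^\omega_j=w_j\cos(2\omega j),\qquad1\le j\le p.$$
Put $t_n=(4\sin k)^{-1}\sum_{j\le n}w_j$.

**Lemma 8.** *Given $\gamma,\varepsilon,q$, there is $D$ such that the following hold for $W^\omega$, for all $N$ and all $\omega,k^\sharp\in\Omega$.*

*(i) $\|P_p-R(pk)\|\le C\varepsilon$.*

*(ii) If $|k^\sharp-\omega|\le1/(Dp)$, then $\|Q_n-e^{t_nS}\|\le\varepsilon$ for all $n\le p/2$.*

*Proof.* Let $\lambda=k-\omega$ if $k<\pi/2$, and $\lambda=k+\omega-\pi$ otherwise. Then $|\lambda|=|k^\sharp-\omega|<\pi/2$, and
$$\cos(2\omega j)\mathcal N_j=\tfrac14S(2\lambda j)+\mathcal E_j .$$
The entries of $\mathcal E_j$ are combinations of exponentials $e^{2ij\nu}$ with $\operatorname{dist}(\nu,\pi\mathbb Z)\ge\gamma$. So the sum of $\mathcal E_j$ over any interval has norm at most $C$.

Let $B_i^\pm$ be the product of the factors in (7) over $I_i^\pm$, and let $\beta=\varepsilon/(4\sin k)$. We have three estimates.

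(a) In all cases $\|B_i^\pm-I\|\le C\varepsilon$, because $\sum_{j\in I_i^\pm}|w_j|=\varepsilon$.

(b) If $|\lambda|\ell_i\ge D$, then $\|B_i^\pm-I\|\le C/D$. Indeed, sums of $S(2\lambda j)$ over intervals are bounded by $C/|\lambda|$, and $\ell_i\ge D$. Apply Lemma 7 with $Y_j=0$.

(c) If $|\lambda|\ell_i\le1/D$, the product of the first $n$ factors of $B_i^\pm$ is within $C/D$ of $\exp(\pm\beta(n/\ell_i)S(\lambda p))$. Indeed, $|j-p/2|\le2\ell_i$ on $I_i^\pm$, so $\|S(2\lambda j)-S(\lambda p)\|\le4/D$ there. Apply Lemma 7 with $Y_j=\pm\beta S(\lambda p)/\ell_i$.

Since $\ell_{i+1}/\ell_i=D^2$, case (c) covers an initial range of indices, case (b) covers a final range, and at most one index lies between them. In
$$Q_p=B_q^-\cdots B_1^-B_1^+\cdots B_q^+,$$
replace the factors of types (b) and (c) by their approximations. The total error is at most $C_q/D$, where $C_q$ depends only on $\gamma$ and $q$.

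The approximations of type (c) cancel exactly. At most two factors remain, and (a) applies to them. Thus $\|Q_p-I\|\le C\varepsilon+C_q/D$.

Under the hypothesis of (ii), all indices are of type (c), and $\|S(\lambda p)-S\|\le1/D$. Hence $\|Q_n-e^{t_nS}\|\le C_q/D$, after enlarging $C_q$. Choose $D\ge C_q/\varepsilon$. ∎

The constant in (i) does not depend on $q$, whereas $t_{p/2}\ge q\varepsilon/4$ can be made arbitrarily large.

### 4.3 Slow deformation

The next lemma is a form of the slow deformation estimate used in [7].

**Lemma 9.** *There is $\varepsilon_0=\varepsilon_0(\gamma)>0$ with the following property. Let $|\sin\theta|\ge\gamma$. Let $M:[0,X]\to SU(1,1)$ be smooth, with $\|M(x)-R(\theta)\|\le\varepsilon\le\varepsilon_0$ and $\|M^{(n)}(x)\|\le K_n$ for all $n$.*

*For each integer $r\ge1$ there are $C',h_0>0$, depending only on $\gamma$, $r$ and $(K_n)$, such that the following holds. If $0<h<h_0$ and $sh\le X$, then $Y_s=M((s-1)h)\cdots M(h)M(0)$ satisfies*
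$$d(Y_s\cdot0,0)\le C\varepsilon+C'(h+sh^r).$$

*Proof.* Write $F(x,z)=M(x)\cdot z=(az+b)/(\bar bz+\bar a)$ and $y=\operatorname{Im}a$. Then $|b|\le\varepsilon$ and $|y|\ge\gamma-\varepsilon$. For small $\varepsilon_0$, the map $F(x,\cdot)$ has the fixed point
$$z_0(x)=\frac{ib}{y+\operatorname{sgn}(y)\sqrt{y^2-|b|^2}},\qquad|z_0|\le C\varepsilon\le\tfrac14 .$$
Its multiplier $\mu=(\bar bz_0+\bar a)^{-2}$ is within $C\varepsilon$ of $e^{2i\theta}$. So $|\mu-1|\ge\gamma$.

We seek $Z_h(x)=\sum_{n<r}h^nz_n(x)$ with
$$|F(x,Z_h(x))-Z_h(x+h)|\le C'h^r.\tag{8}$$
For $1\le n<r$, the coefficient of $h^n$ in the Taylor expansion of this difference is $(\mu-1)z_n$ plus a polynomial. That polynomial involves only $z_0,\dots,z_{n-1}$, their derivatives, and derivatives of $F$ at $(x,z_0)$.

Setting these coefficients to zero determines the $z_n$ recursively. They and their derivatives are bounded in terms of $\gamma$ and $(K_n)$. Taylor's theorem gives (8) for small $h$.

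For small $h$ the points in (8) lie in $|z|\le1/2$, where hyperbolic and Euclidean distances are comparable. Each $M(x)$ is a hyperbolic isometry, so the errors add:
$$d(Y_s\cdot Z_h(0),Z_h(sh))\le C'sh^r .$$
Finally, $|Z_h|\le C\varepsilon+C'h$. ∎

### 4.4 The sweep

**Proposition 10.** *Let $\rho\ge1$, $0<\delta<1$ and $0<\alpha<1/2$. There are potentials $W$ of arbitrarily large finite length $\Lambda$, with $\|W\|_\infty\le(2\Lambda)^{-\alpha}$, such that the following hold for all $k\in(0,\pi)$ outside a set of measure at most $\delta$.*

*(A) $\|P_\Lambda\|\le1+\delta$.*

*(B) Every $g\in SU(1,1)$ with $\|g\|\le e^\rho$ is within $\delta$ of some $P_n$, $1\le n\le\Lambda$.*

*Proof.* Choose parameters in the following order.

1. Put $\gamma=\delta/16$. Take $\delta'>0$ sufficiently small in terms of $\gamma,\rho,\delta$.
2. Let $\mathcal G$ be the set of $\theta$ for which $\theta,2\theta,\dots,n_0\theta$ are $\delta'$-dense modulo $2\pi$. Take $n_0$ so large that $|[0,2\pi]\setminus\mathcal G|\le\delta/4$. This is possible because irrational rotations have dense orbits.
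3. Put $\varepsilon=\delta'/n_0$. Take $q\ge4(\rho+1)/\varepsilon$, and take $D$ from Lemma 8.
4. Take $\eta>0$ with $\alpha(2+\eta)<1$, and an integer $r>1+1/\eta$.
5. Let $N$ be large. The cell length $p$ is a fixed even multiple of $N$.

Call $k$ *good* if $k^\sharp\in\Omega$, $|\sin pk|\ge\gamma$, and both $k$ and $pk$ lie in $\mathcal G$. The other $k\in(0,\pi)$ have measure at most $4\gamma+\pi\gamma+\delta/4+\delta/8<\delta$.

Put $h=p^{-\eta}$, $X=(\pi/2-2\gamma)p$ and $K=\lfloor X/h\rfloor$. Let $W$ be the concatenation of the cells $W^{\omega_s}$, where
$$\omega_s=\gamma+sh/p,\qquad s=0,\dots,K-1.$$
Then $\Lambda=Kp\le2p^{2+\eta}$, while $\|W\|_\infty\le1/N=O(1/p)$. So $\|W\|_\infty\le(2\Lambda)^{-\alpha}$ for large $N$.

*Proof of (A).* Fix a good $k$. Let $M(x)$ be the matrix $P_p$ of the cell $W^{\gamma+x/p}$. By (7), and since $j\le p$, the function $M$ is entire and is bounded by $\exp(2e^2q\varepsilon/\sin\gamma)$ on $|\operatorname{Im}x|\le1$. Cauchy's estimates bound its derivatives on $\mathbb R$ independently of $N$ and $k$.

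By Lemma 8(i), Lemma 9 applies with $\theta=pk$. Also,
$$h+Kh^r\le p^{-\eta}+2p^{1-\eta(r-1)}\to0\qquad(N\to\infty).$$
So for large $N$, uniformly in good $k$,
$$Y_s=P_{sp}\ \text{ is within }C\varepsilon\text{ of a rotation for every }0\le s\le K.\tag{9}$$
This gives (A).

*Proof of (B).* Write $g=R(\theta_1)e^{tS}R(\theta_2)$ with $0\le t\le\rho$.

At least $1/(Dh)-3$ consecutive cells satisfy $|k^\sharp-\omega_s|\le1/(Dp)$. For large $N$, their indices include a range $s_0,\dots,s_0+n_0$. By Lemma 8(i) and (9),
$$\|Y_{s_0+a}-R(apk)Y_{s_0}\|\le Cn_0\varepsilon=C\delta'\qquad(1\le a\le n_0).$$
Since $pk\in\mathcal G$, some index $s$ in this range satisfies $\|Y_s-R(\theta_2)\|\le C\delta'$.

Inside cell $s$, the numbers $t_n$ with $n\le p/2$ increase from $0$ to at least $\rho+1$, in steps of at most $C/N$. So for large $N$ there are $n_0$ consecutive $n\in[1,p/2]$ with $|t_n-t|\le\delta'$. Since $k\in\mathcal G$, one of them satisfies $\|R(nk)-R(\theta_1)\|\le\delta'$.

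For this $n$ we have $P_{sp+n}=R(nk)Q_nY_s$, where $Q_n$ refers to cell $s$. By Lemma 8(ii),
$$\|P_{sp+n}-g\|\le Ce^\rho\delta'\le\delta .\qquad∎$$

### 4.5 Construction of the potentials

We use one further published result, due to Kiselev, Last and Simon [15, §8]. If $V(n)=\pm n^{-1/2}$ with independent fair signs, then for each $k\notin\frac\pi4\mathbb Z$, almost surely
$$\frac{\log\|T_n(2\cos k)\|}{\log n}\to\frac1{8\sin^2k}.$$
By Fubini's theorem, there is a fixed potential $V^\circ$ with $|V^\circ(n)|=n^{-1/2}$ whose transfer matrices tend to infinity for a.e. $k$.

We build $V$ in stages $i=1,2,\dots$, starting from $n_1=0$. Suppose that $V$ is defined on $[1,n_i]$.

Choose $\rho_i\ge1$ so that $i\|P_{n_i}\|\le e^{\rho_i}$ outside a set of $k$ of measure $2^{-i}$. Append a potential from Proposition 10 with
$$\rho=\rho_i,\qquad\delta=2^{-i}e^{-\rho_i},\qquad\alpha=\alpha_i=\tfrac12-\tfrac1{i+2},\qquad\Lambda=\Lambda_i\ge n_i .$$
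On the new sites $n\le2\Lambda_i$, so $|V(n)|\le n^{-\alpha_i}$. Finish the stage in one of two ways, using the same choice at every stage.

* **Absolutely continuous version.** Put $n_{i+1}=n_i+\Lambda_i$.
* **Singular version.** Continue with $V(n)=V^\circ(n)$ up to a site $n_{i+1}$ so large that $\|P_{n_{i+1}}\|\ge i$ outside a set of measure $2^{-i}$. Such a site exists because, for each $k$, the continued transfer matrices differ from those of $V^\circ$ by a fixed invertible right factor.

Property 1 holds because $\alpha_i\to1/2$.

By the Borel–Cantelli lemma, a.e. $k$ avoids all exceptional sets from some stage on. Fix such a $k$ and any $g\in SU(1,1)$. For large $i$ we have $\|gP_{n_i}^{-1}\|\le i\|P_{n_i}\|\le e^{\rho_i}$. Applying (B) to $gP_{n_i}^{-1}$ gives $n>n_i$ with $\|P_n-g\|\le2^{-i}$. This proves property 2.

For Schrödinger operators, $\Phi_L^E(w)=-\big(T_L(E)^{-1}\cdot(-w)\big)$. The function $g\mapsto\tau(gf_r,f_l^*)$ maps $\mathsf G$ continuously onto $(0,1]$ and tends to $0$ as $g\to\infty$. So property 3 follows from property 2 and (6).

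It remains to identify $\Sigma_{ac}$. It lies in $[-2,2]$ because $V\to0$. Use free half-lines as reservoirs, so that $\Sigma_l=\Sigma_r=(-2,2)$.

In the absolutely continuous version, (A) gives $\|P_{n_{i+1}}\|\le(1+2^{-i})\|P_{n_i}\|$ for a.e. $k$ and all large $i$. So $P_{n_i}$ is bounded, and $\liminf_i\mathcal T_{n_i}>0$ a.e. on $(-2,2)$. Theorem 2(a) and Fatou's lemma give $|(-2,2)\setminus\Sigma_{ac}|=0$.

In the singular version, $\|P_{n_i}\|\to\infty$ for a.e. $k$, so $\mathcal T_{n_i}\to0$ a.e. Pass to a subsequence with a tail $\sigma$. Theorem 1 gives $\mathcal T[\sigma]=0$ a.e. But $\mathcal T[\sigma]>0$ a.e. on $\Sigma_{ac}$, so $|\Sigma_{ac}|=0$. ∎
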